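\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\tL}{\tilde{\mathcal L}}
\newcommand{\tN}{\tilde{\mathcal N}}

\begin{document}
\title{Exact Emergence of Breathers and Super Rogue Waves of Every Order from Baseband Modulational Instability in the Modified Noguchi Electrical Transmission Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we prove that breathers and rogue waves of every order grow out of a uniform carrier in the full, discrete circuit equations of the modified Noguchi transmission line. For a carrier of small amplitude $2\epsilon$ with baseband modulational instability, we construct exact solutions that converge to the carrier as $t\to-\infty$ and follow a prescribed Akhmediev breather or rational rogue wave. The error is $O(\epsilon^2/(1+\epsilon^2|t|))$ over the entire past, whereas earlier approximation theorems cover finite time intervals. At a fixed carrier amplitude, an arbitrarily small localized disturbance can therefore produce a voltage peak $2N+1+O(\epsilon)$ times the background. Conversely, without baseband instability no wave of the same class leaves the carrier. We express the criterion through the inductances, capacitances and nonlinear coefficients, and find that an operating point used in recent work lies on the stable side.
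\end{abstract}
\maketitle

\section{Introduction}
Breathers and rogue waves (RWs) describe how a nearly uniform wave train concentrates its energy in a few high peaks. Their prototypes are solutions of the focusing nonlinear Schr\"odinger (NLS) equation, namely the Akhmediev breather \cite{AK}, the Peregrine wave \cite{Per} and the higher-order rational waves \cite{AAS,OY}. Those that reach at least five times the background are called super RWs. All of them appear from nowhere, in the sense that they tend to the plane wave in the remote past. Baronio et al. \cite{Bar1,Bar2} observed in several integrable models that RWs exist precisely when the background has baseband modulational instability (MI), that is, when arbitrarily long modulations grow.

Nonlinear transmission lines offer a simple physical setting for this criterion. The modified Noguchi line \cite{Nog,Pelap} is a band-pass ladder with a linear capacitor in its series branch. Kengne and Liu \cite{KL} studied RW signals in it through an envelope equation. Sinthuja, Senthilvelan and Murali \cite{SSM} reported Akhmediev breathers and second-order super RWs in this line and attributed both to baseband MI. These waveforms are NLS solutions inserted into a truncated expansion, with no estimate of their distance from solutions of the circuit.

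Error estimates are known for other systems. Su \cite{Su} justified the Peregrine wave for water waves. Schneider and Thorin treated rational RWs of all orders \cite{ST1} and Akhmediev breathers \cite{ST2} for the cubic Klein--Gordon equation. These theorems hold for times of order $\epsilon^{-2}$, where $\epsilon$ measures the amplitude, and the instability theorem of Chen and Su \cite{CS} reaches logarithmically longer times. They do not show that the true wave tends to the carrier in the past, because the instability that creates the wave also amplifies the error. In a second line of work, local unstable manifolds have been constructed for water waves \cite{SZ,Stokes}; see also \cite{And} for the Dysthe equation. Solutions on those manifolds approach the carrier exponentially. A rational RW approaches it only like $1/|t|$, since it is fed by the edge of the baseband, where the growth rate vanishes.

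In this work we close this gap for the modified Noguchi line. We show that every Akhmediev breather, and every rational RW of Ref.~\cite{OY}, is the envelope of an exact solution of the circuit during the whole past, through the peak and for a logarithmically long slow time afterwards. We also prove the converse, so that the baseband criterion becomes a theorem about the circuit itself. To our knowledge, no NLS approximation theorem on an infinite time interval has been published for a rational RW.

Several of our tools are standard: normal forms and Gronwall estimates \cite{Kal,KSM,GM}, spectral reduction using reversibility \cite{BMV}, Madelung variables, and time-dependent analytic norms of Cauchy--Kovalevskaya type. The infinite interval needs two further ingredients. One is a right inverse of the linearized equation, on a sector of complex time, that requires no spectral gap. The other is a cancellation, forced by phase symmetry, of the most slowly decaying nonlinear term.

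Section II derives an exact envelope equation, and Section III determines its baseband MI. Section IV states and proves the main theorem. Sections V and VI apply it to breathers and super RWs. Section VII examines the network parameters, and Section VIII collects the conclusions.

\section{Model and circuit equation}
\subsection{Governing equation and dispersion relation}
Each cell has a series branch, formed by an inductor $L_1$ and a capacitor $C_S$ in parallel. Its shunt branch is an inductor $L_2$ in parallel with a capacitor of charge $C_0(V_n-\alpha V_n^2+\beta V_n^3)$. Kirchhoff's laws give, for $n\in\mathbb Z$,
\begin{equation}
\frac{d^2}{dt^2}\left(V_n-\alpha V_n^2+\beta V_n^3\right)+\omega_0^2V_n+\Big(u_0^2+\gamma\frac{d^2}{dt^2}\Big)(2V_n-V_{n-1}-V_{n+1})=0,
\label{circuit}
\end{equation}
where $u_0^2=1/(L_1C_0)$, $\omega_0^2=1/(L_2C_0)$ and $\gamma=C_S/C_0$. With $\chi=L_2/L_1$, we put
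\begin{equation}
s(p)=4\sin^2\frac p2,\qquad m(p)=1+\gamma s(p),\qquad \omega(p)=\omega_0\sqrt{\frac{1+\chi s(p)}{m(p)}}.
\end{equation}
The letters $m$ and $\omega$ also denote the corresponding Fourier multipliers. Throughout we assume $\omega(0)<2\omega(\pi)$, that is,
\begin{equation}
\frac{C_S}{C_0}<\frac34+\frac{4L_2}{L_1}.
\label{H}
\end{equation}
Then there is $\delta_0>0$ such that
\begin{equation}
\omega(p)+\omega(p')-\omega(p+p')\ge\delta_0\quad\text{for all }p,p'.
\label{triad}
\end{equation}
Indeed, for $\chi<\gamma$, condition (\ref{H}) says that $\max\omega<2\min\omega$. For $\chi\ge\gamma$ we have $\omega=\omega_0\sqrt{1+f^2}$ with $f=\sqrt{(\chi-\gamma)s/m}$. This $f$ is a nondecreasing concave function of $|\sin(p/2)|$ vanishing at zero, so it is subadditive. Hence $\omega(p)+\omega(p')\ge\omega_0\sqrt{4+f(p+p')^2}>\omega(p+p')$, and compactness gives (\ref{triad}).

We fix a carrier wavenumber $k$ and define
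\begin{subequations}
\label{PQ}
\begin{align}
v_g&=\omega'(k),\qquad P=\tfrac12\omega''(k),\\
Q&=\frac{\omega(k)}{m(k)}\Big(\frac{3\beta}2-\frac{\alpha^2}{\Gamma}\Big),\qquad \Gamma=m(2k)\Big(1-\frac{\omega(2k)^2}{4\omega(k)^2}\Big)>0.
\end{align}
\end{subequations}
We assume $PQ\ne0$. Constants $C$ never depend on $\epsilon$.

\subsection{From the circuit model to a normal form}
Write $b^+=b$ and $b^-=\bar b$. We call a power series on bounded sequences \emph{regular} if its terms of degree $r\geq1$ have the form
\[
\sum_{n_1,\dots,n_r}\kappa_{n_1\dots n_r}\,b^\pm_{n+n_1}\cdots b^\pm_{n+n_r},\qquad \sum|\kappa_{n_1\dots n_r}|\,(1+\max|n_i|)^2\le C^r,
\]
and their symbols $\sum\kappa_{n_1\dots n_r}e^{i(n_1p_1+\dots+n_rp_r)}$ are real. A smooth real periodic symbol defines a regular term. The weight is submultiplicative. By the method of majorants, regular series are therefore closed under products, conjugation, composition and inversion of near-identity maps.

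\begin{lemma}
A change of variables, in which $V=b+\bar b+O(b^2)$ is a regular series, turns Eq.~(\ref{circuit}) for small bounded sequences into
\begin{equation}
\dot b=-i\omega b+i\mathcal T(b,b,\bar b)+i\mathcal R(b).
\label{nf}
\end{equation}
Here $\mathcal T$ and $\mathcal R=O(b^4)$ are regular, and the symbol of $\mathcal T$ at $(k,k,-k)$ is $Q$.
\end{lemma}
\begin{proof}
Put $q=V-m^{-1}(\alpha V^2-\beta V^3)$. Then $\ddot q+\omega^2V=0$, and $V$ is a regular series in $q$. The variable $a=(q+i\omega^{-1}\dot q)/2$ satisfies $q=a+\bar a$ and
\[
\dot a=-i\omega a-\tfrac i2\,\omega m^{-1}(\alpha V^2-\beta V^3).
\]
A term with signs $(\pm,\dots,\pm)$ is removed by a near-identity substitution if the divisor $\omega(\sum p_i)-\sum\pm\omega(p_i)$ has no zero. By (\ref{triad}), this holds for all quadratic terms and for all cubic terms except those of type $aa\bar a$. The substitution has smooth real symbols, which gives (\ref{nf}).

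To evaluate $\mathcal T$, take $V^{(1)}=e^{i\theta}+c.c.$ with $\theta=kn-\omega(k)t$. The quadratic part of the voltage solves $\partial_t^2\big(mV^{(2)}-\alpha (V^{(1)})^2\big)+m\omega^2V^{(2)}=0$. Its mean vanishes because $\omega_0\neq0$, and so $V^{(2)}=(\alpha/\Gamma)e^{2i\theta}+c.c.$ The coefficient of $e^{i\theta}$ in $-\frac i2\omega m^{-1}\big(2\alpha V^{(1)}V^{(2)}-\beta(V^{(1)})^3\big)$ is then $iQ$.
\end{proof}

The coefficient $Q$ in Refs.~\cite{Pelap,SSM} contains an extra contribution from a dc voltage, which in Ref.~\cite{SSM} also generates a linear potential. The inductor $L_2$ short-circuits that voltage, so both terms are absent here. The vanishing of the dc term is known \cite{MBR,KYM}.

\subsection{Exact envelope equation and the NLS equation}
We seek $b_n(t)=\epsilon A(\theta,\zeta,\tau)$ with
\begin{equation}
\theta=kn-(\omega(k)-\epsilon^2\nu)t,\qquad \zeta=\epsilon(n-v_gt),\qquad \tau=\epsilon^2t,
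\end{equation}
where $\nu$ is fixed below. The harmonics of $A=\sum_jA_j(\zeta)e^{ij\theta}$ are taken to be Fourier transforms of finite measures $\hat A_j(dK)$, so that constant, periodic and localized envelopes are all allowed. The norms
\[
\|A\|_h=\sum_j\int e^{h|K|}\,|\hat A_j|(dK),\qquad h\ge0,
\]
are submultiplicative and dominate $\sup|A|$. The shift $n\to n+1$ acts as the isometry $(\theta,\zeta)\to(\theta+k,\zeta+\epsilon)$, so regular series act on $A$ with bounds independent of $h$. Every solution of
\begin{subequations}
\label{env}
\begin{align}
\partial_\tau A&=-i\Lambda A+F(A),\qquad F(A)=i\mathcal T(A,A,\bar A)+i\epsilon^{-3}\mathcal R(\epsilon A),\\
\Lambda_j(K)&=\epsilon^{-2}\left[\omega(jk+\epsilon K)-j\omega(k)-\epsilon v_gK\right]+j\nu,
\end{align}
\end{subequations}
understood in Duhamel form, gives an exact solution of Eq.~(\ref{circuit}) as long as $\epsilon\|A\|_0$ is small. Nothing has been truncated.

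If $\nu=Q+O(\epsilon)$, Taylor's formula gives
\begin{equation}
\Lambda_1(K)=Q+PK^2+O\big(\epsilon(1+|K|^3)\big).
\label{taylor}
\end{equation}
The formal limit of (\ref{env}) for $A=\psi e^{i\theta}$ is thus
\begin{equation}
i\psi_\tau+P\psi_{\zeta\zeta}+Q(|\psi|^2-1)\psi=0.
\label{nls}
\end{equation}
For $PQ>0$, the substitution $\psi=\Psi(X,T)$, $X=\zeta\sqrt{Q/(2P)}$, $T=Q\tau/2$ yields
\begin{equation}
i\Psi_T+\Psi_{XX}+2(|\Psi|^2-1)\Psi=0.
\label{std}
\end{equation}

\section{Baseband modulational instability}
\subsection{The exact carrier wave}
By (\ref{triad}), $j\omega(k)-\omega(jk)\ge(j-1)\delta_0$ for $j\ge2$. For $j\le0$ we have $\omega(jk)-j\omega(k)\ge(1+|j|)\min\omega$. For bounded $\nu$ and $K$, and small $\epsilon$, it follows that
\begin{equation}
|\Lambda_j(K)|\ge C^{-1}\epsilon^{-2}(1+|j|),\qquad j\ne1.
\label{fast}
\end{equation}
A solution of (\ref{env}) that depends only on $\theta$ and has $A_1=1$ must satisfy $\nu=-iF(A)_1$ and $A_j=-iF(A)_j/\Lambda_j(0)$ for $j\ne1$. The map $-iF$ preserves real coefficients. By (\ref{fast}), these equations define a contraction on the unit ball of real $\ell^1$ sequences $(A_j)_{j\ne1}$. We obtain
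\begin{equation}
A^c=e^{i\theta}+O(\epsilon^2),\qquad \nu=Q+O(\epsilon),\qquad V^c_n(t)=2\epsilon\cos\theta+O(\epsilon^2),
\end{equation}
with $\nu$ real. The factor $1+|j|$ in (\ref{fast}) shows inductively that $A^c$ is smooth in $\theta$. The periodic travelling wave $V^c$ is our \emph{carrier}.

\subsection{Perturbation analysis of the carrier}
The perturbation $A-A^c$ evolves with linear part $\cL=-i\Lambda+\cN_1$ and nonlinear part $\cN=\sum_{r\ge2}\cN_r$, where $\cN_r$ is the $r$th Taylor term of $F$ at $A^c$. We treat each harmonic and its complex conjugate as independent components of an $\ell^1$ vector. Then $-i\Lambda$ is diagonal, with entries $-i\Lambda_j(K)$ and $i\Lambda_j(-K)$. Each $\cN_r$ has an operator-valued symbol $\cN_r(K_1,\dots,K_r)$ of norm at most $C^r$. Since the $K_i$ enter only through $\epsilon K_i$, the first and second derivatives of this symbol are bounded by $C^r\epsilon$.

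We identify a first-harmonic function with its amplitude, and products of such functions mean products of amplitudes. For $U=\psi-1$, Eq.~(\ref{nls}) reads $U_\tau=\cL^0U+\cN^0(U)$, where
\[
\cL^0U=iPU_{\zeta\zeta}+2iQ\re U,\qquad \cN^0(U)=iQ\left(U^2+2|U|^2+|U|^2U\right).
\]

Fix $K_*\ge1$. Let $\Pi_1$ be the projection on the first harmonic, and let $\Pi$ be $\Pi_1$ followed by the cutoff to $|K|\le K_*$.

\begin{lemma}
\label{block}
For small $\epsilon$ there is a multiplier $S(K)$ that preserves reality, equals $I$ for $|K|>K_*$, and equals $I+O(\epsilon^2)$ in $C^2[-K_*,K_*]$, such that $\tL=S^{-1}\cL S$ commutes with $\Pi$. On the kernel of $\Pi$, we have $\|\tL+i\Lambda\|\le C_1$ with $C_1$ independent of $K_*$. On amplitudes $u+iv$ in the range of $\Pi$, the operator $\tL$ acts on $(u,v)$ by
\begin{equation}
M(K)=\begin{pmatrix}iKd_1&K^2d_2\\ d_3&iKd_4\end{pmatrix}.
\label{M}
\end{equation}
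The $d_i(K)$ are real and, uniformly in $|K|\le K_*$,
\[
d_1,d_4=O(\epsilon),\qquad d_2=P+O(\epsilon),\qquad d_3=2Q-PK^2+O(\epsilon).
\]
\end{lemma}
\begin{proof}
Let $|K|\le K_*$, and take a fixed circle about $\lambda=0$ of radius larger than $\sup|\Lambda_1|+2\sup\|\cN_1\|+1$. On this circle, (\ref{fast}) and a Neumann series give
\[
(\lambda-\cL)^{-1}=(\lambda-\Pi_1\cL\Pi_1)^{-1}\Pi_1+O(\epsilon^2).
\]
This holds in $C^2$, because $\Lambda_j'=O(\epsilon^{-1})$, $\Lambda_j''=O(1)$ and $\Lambda_1'=O(1)$. The Riesz projection is therefore $\Pi_1+O(\epsilon^2)$. Its range and kernel are graphs over those of $\Pi_1$, and we let $S$ be the identity plus the two graph maps. The blocks of $\tL$ are then the diagonal blocks of $-i\Lambda+\cN_1S$. This gives the bound $C_1$ and
\[
M(K)=\begin{pmatrix}0&PK^2\\2Q-PK^2&0\end{pmatrix}+O(\epsilon)\quad\text{in }C^2.
\]

The symbols of regular series and the coefficients $A^c_j$ are real. Hence $-i\cL(K)$, and with it $-iM(K)$, is real in the coordinates $u\pm iv$. In the coordinates $(u,v)$, the diagonal of $M$ is therefore imaginary and the off-diagonal is real. Since also $M(-K)=\overline{M(K)}$, the diagonal is odd in $K$ and the off-diagonal is even.

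Finally, every $\theta$-translate of $A^c$ is stationary, so $\cL(0)\partial_\theta A^c=0$. The first harmonic of $\partial_\theta A^c$ is $\mathbf e=(0,1)$. Thus $S(0)\mathbf e=\partial_\theta A^c$ and $M(0)\mathbf e=0$. Taylor's formula now gives (\ref{M}).
\end{proof}

The variable $W=S^{-1}(A-A^c)$ satisfies
\begin{equation}
W_\tau=\tL W+\tN(W),\qquad \tN(W)=S^{-1}\cN(SW).
\label{W}
\end{equation}
Its symbols obey
\begin{equation}
\|\tN_r\|\le C^r,\qquad \|\tN_r(K_1,\dots,K_r)-\tN_r(0)\|\le C^r\epsilon\sum|K_i|.
\label{symb}
\end{equation}
On first-harmonic arguments, $\tN_r(0)$ differs from the corresponding term of $\cN^0$ by at most $C^r\epsilon$.

Differentiating the stationary equation twice in $\theta$ gives $\cL(0)\partial_\theta^2A^c+2\cN_2(0)(\partial_\theta A^c,\partial_\theta A^c)=0$. Hence $\tN_2(0)(\mathbf e,\mathbf e)$ lies in the range of $\tL(0)$. The first row of $M(0)$ vanishes, so we obtain the exact cancellation
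\begin{equation}
\text{the $u$-component of }\ \tN_2(0)(\mathbf e,\mathbf e)\ \text{ is zero.}
\label{null}
\end{equation}

\subsection{Stable and unstable carriers}
The sidebands $k\pm\epsilon K$ grow at the rates $\epsilon^2\re\lambda_\pm(K)$, where $\lambda_\pm$ are the two eigenvalues of $\cL(K)$ that issue from zero at $K=0$. The carrier has \emph{baseband MI} if one of them has positive real part for all small $K\ne0$. From (\ref{M}),
\begin{equation}
\lambda_\pm=\tfrac i2K(d_1+d_4)\pm K\sqrt{d_2d_3-\tfrac14(d_1-d_4)^2}.
\label{eig}
\end{equation}
The radicand is real and equals $2PQ-P^2K^2+O(\epsilon)$, uniformly down to $K=0$. This proves the following.

\begin{theorem}
\label{MI}
For small $\epsilon$, the exact carrier has baseband MI if and only if $PQ>0$.
\end{theorem}

\section{Waves emerging from the carrier}
\subsection{Definition and main theorem}
For complex $\tau$ we write $\sigma=-\re\tau$. Given $\eta,c>0$ and $\tau_1\ge1$, consider the sector
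\[
\Sigma=\{\tau:\ |\im\tau|\le\eta(\sigma-\tau_1)\}.
\]
Let $\cX_l$ consist of the functions that are continuous on $\Sigma$ and holomorphic inside it, with respect to $\|\cdot\|_0$, and satisfy
\begin{equation}
|W|_l=\sup_{\tau\in\Sigma}\sigma^l\,\|W(\tau)\|_{c\sigma}<\infty.
\end{equation}
The real and imaginary parts of each harmonic are continued separately from real $\tau$. Thus $W\in\cX_1$ means that $W$ has size $O(1/|\tau|)$ and varies only over lengths and times of order $|\tau|$.

Products map $\cX_l\times\cX_{l'}$ to $\cX_{l+l'}$, and
\begin{equation}
|W|_l\le\tau_1^{-1}|W|_{l+1}.
\label{gain}
\end{equation}
No norm increases when $\tau_1$ increases or when $\eta$ or $c$ decreases. By Cauchy's estimates, $\partial_\zeta$ and $\partial_\tau$ map $\cX_l$ boundedly to $\cX_{l+1}$ if we halve $\eta$ and $c$ and double $\tau_1$. We call this operation \emph{shrinking}.

A global solution $\psi$ of (\ref{nls}) is called \emph{emerging} if $\psi-1\in\cX_1$ for some $\eta,c,\tau_1$, and if $\partial_\zeta^l\psi$, $0\le l\le3$, is bounded and continuous in $\|\cdot\|_0$ for real $\tau$. Sections V and VI verify this property for breathers and RWs.

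\begin{theorem}
\label{main}
Assume (\ref{H}).

(a) Let $PQ>0$ and let $\psi$ be emerging. There are $\epsilon_0,C>0$ such that, for $0<\epsilon<\epsilon_0$, Eq.~(\ref{circuit}) has an exact solution on $-\infty<\epsilon^2t\le\ln(1/\epsilon)/(2C)$ with
\begin{equation}
\sup_n\Big|V_n-V_n^c-\epsilon\big[(\psi-1)e^{i\theta}+c.c.\big]\Big|\le
\begin{cases}C\epsilon^2/(1+|\tau|),&\tau\le0,\\ C\epsilon^2e^{C\tau},&\tau\ge0.\end{cases}
\label{est}
\end{equation}
It comes from a solution of (\ref{env}) with $|A-A^c|_1\le C$, for some $\eta,c,\tau_1$ independent of $\epsilon$. If $\psi$ is periodic in $\zeta$, so is $A$. If $\psi-1$ has an integrable Fourier transform, then $V_n-V_n^c\to0$ as $|n|\to\infty$.

(b) Let $PQ<0$. For all $\eta,c,R>0$ there is $\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$, the only solution of (\ref{env}) with $|A-A^c|_1\le R$ for some $\tau_1$ is $A=A^c$.
\end{theorem}

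In the proof we first fix $\eta$ and $c$, with $c^2<|PQ|$, and then $K_*$. After that we make
\[
\delta=\epsilon+\tau_1^{-1}
\]
small. In the estimates on $\Sigma$, constants are independent of both $\epsilon$ and $\tau_1$.

Write $\Pi W=u+iv$ and $W^\perp=W-\Pi W$. For a source $\Phi$, write $\Pi\Phi=f+ig$. We use the spaces $\cY$ and $\cZ$ with norms
\begin{subequations}
\begin{align}
\|W\|_\cY&=|v|_1+|v_\zeta|_2+|u|_2+|W^\perp|_2,\\
\|\Phi\|_\cZ&=|g|_2+|g_\zeta|_3+|f|_3+|\Phi^\perp|_2.
\end{align}
\end{subequations}
Only the phase $v$ is allowed to decay as slowly as $1/|\tau|$. Note that $\cX_2\subset\cY\subset\cX_1$ and $\cX_3\subset\cZ\subset\cX_2$. By (\ref{gain}), a bounded term in $\cX_4$ is $O(\delta)$ in $\cZ$. So is $\Phi^\perp$ when $\Phi$ is bounded in $\cX_3$.

\subsection{The linear equation}
We begin with a scalar equation. Part (i) below needs no information on the location of the spectrum.

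\begin{lemma}
\label{scalar}
Let $\lambda(K)$ be a Borel function with real part bounded above.

(i) If $\lambda$ and the range of $K$ are bounded, then $\partial_\tau-\lambda$ has a right inverse $\cX_3\to\cX_2$ whose norm is bounded in terms of $\eta$ alone.

(ii) If $c|K|-\re\lambda+\eta|\im\lambda|\ge\varkappa>0$, then $\partial_\tau-\lambda$ has an inverse on each $\cX_l$, of norm at most $C_\eta/\varkappa$.
\end{lemma}
\begin{proof}
We split the wavenumbers according to the sign of $\im\lambda$. It suffices to treat $\im\lambda\ge0$, the other case being its mirror image. Put $\xi=1+i\eta$.

For (ii), take
\[
y(\tau)=\xi\int_0^\infty e^{\lambda\xi x}f(\tau-\xi x)\,dx.
\]
The ray stays in $\Sigma$, and in the weighted norm the kernel is at most $e^{-\varkappa x}$. A homogeneous solution satisfies $y(\tau)=e^{\lambda\xi x}y(\tau-\xi x)$, and this tends to zero as $x\to\infty$.

For (i), multiply by $e^{-c|K|\tau}$. This removes the exponential weight and replaces $\lambda$ by $\mu=\lambda-c|K|$. Parametrize the lower edge of $\Sigma$ by $\sigma$. There the equation is $dy/d\sigma=-\xi\mu y-\xi f$. Put $\mu_0=\re(\xi\mu)$, and integrate from the base point
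\[
\sigma_0(K)=\infty\ \text{ if }\mu_0\le0,\qquad \sigma_0(K)=\max(\tau_1,1/\mu_0)\ \text{ if }\mu_0>0.
\]
The kernel has modulus $e^{\mu_0(\sigma'-\sigma)}$. For $\sigma<\sigma'\le\sigma_0$ this is at most $e$. For $\sigma_0\le\sigma'\le\sigma$ we have $\mu_0\ge1/\sigma'$, so it is at most $e^{1-\sigma/\sigma'}\le C(\sigma'/\sigma)^3$. Both bounds are independent of $K$. Hence, on the edge,
\[
\|y\|_0\le C|f|_3\Big(\int_\sigma^\infty\frac{d\sigma'}{\sigma'^3}+\int_{\tau_1}^\sigma\frac{d\sigma'}{\sigma^3}\Big)\le\frac{C|f|_3}{\sigma^2}.
\]
The differential equation continues $y$ holomorphically into $\Sigma$. Each point is reached from the lower edge by an upward segment of length at most $2\eta\sigma$. On this segment the kernel has modulus at most one, because $\im\mu\ge0$. The bound therefore holds throughout $\Sigma$.
\end{proof}

\begin{lemma}
\label{linear}
For $K_*$ large and $\epsilon$ small, $\partial_\tau-\tL$ has a right inverse $G:\cZ\to\cY$ with $\|G\|\le C$, which commutes with $\Pi$ and preserves reality. On the kernel of $\Pi$, the operator $\partial_\tau-\tL$ is invertible on every $\cX_l$. If $PQ<0$, it is injective on $\cY$.
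\end{lemma}
\begin{proof}
On the kernel of $\Pi$, either $|K|>K_*$ or (\ref{fast}) holds. Lemma \ref{scalar}(ii) thus applies to $-i\Lambda$ with $\varkappa=cK_*$. We choose $K_*\ge2C_\eta C_1/c$ and sum a Neumann series.

On the range of $\Pi$, we first solve for $u$ and $w=Kv$:
\[
\partial_\tau\binom uw=KJ\binom uw+\binom f{Kg},\qquad J=\begin{pmatrix}id_1&d_2\\d_3&id_4\end{pmatrix}.
\]
The source belongs to $\cX_3$. Where $|2PQ-P^2K^2|\ge c^2/4$, the eigenvalues of $J$ are at least $c/2$ apart. There $J$ is uniformly diagonalizable and Lemma \ref{scalar}(i) applies. For the remaining $K$ we have $K^2\ge|Q/P|$, and the eigenvalues of $KJ$ have modulus at most $2c|K|/3$. There we triangularize $J$ unitarily and use Lemma \ref{scalar}(ii) twice. This gives $u,w\in\cX_2$.

Now put $v=\int_{-\infty}^\tau(d_3u+id_4w+g)\,d\tau'$, integrating horizontally. Then $v\in\cX_1$. The difference $Kv-w$ is constant and tends to zero, so it vanishes. Averaging the resulting operator with its complex conjugate makes it preserve reality.

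If $PQ<0$, the eigenvalues (\ref{eig}) are imaginary. Lemma \ref{scalar}(ii), applied on each set $|K|\ge K_0>0$, shows that a homogeneous solution is supported at $K=0$. There $u_\tau=0$ and $v_\tau=d_3u$, so a decaying solution is zero.
\end{proof}

\subsection{Comparison with the NLS equation}
Let $\Delta=\tL-\cL^0$, acting on first-harmonic functions. We use (\ref{M}) for $|K|\le K_*$. For $|K|>K_*$, the symbol of $\Delta$ is $O(\epsilon|K|^3)$, by (\ref{taylor}) and the bounds on $\cN_1$. This gives
\begin{subequations}
\label{Delta}
\begin{align}
\|\Delta W\|_\cZ&\le C\epsilon\big(|\re W|_2+|\re W_\zeta|_3+|W_\zeta|_2+|W_{\zeta\zeta}|_3+|W_{\zeta\zeta\zeta}|_2\big),\label{Da}\\
|\Delta y|_2&\le C\epsilon\|y\|_\cY\qquad\text{for }y\in\Pi\cY.\label{Db}
\end{align}
\end{subequations}
Let $\cY'$ be the space of first-harmonic functions with norm $\|W\|_\cY+|W_\zeta|_2$. It contains $\Pi\cY$.

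\begin{lemma}
\label{nonlinear}
On any fixed ball, and for small $\delta$, the map $\tN:\cY\to\cZ$ is analytic and bounded by $C$, and $\tN-\cN^0:\cY'\to\cZ$ is analytic and bounded by $C\epsilon$. The same bounds hold for their first two derivatives. Moreover,
\begin{equation}
|\tN(W)-\tN(W')|_3\le C|W-W'|_2.
\label{lip}
\end{equation}
\end{lemma}
\begin{proof}
On a ball of radius $R$, the terms of degree $r\ge3$ are bounded in $\cX_3$ by $(CR)^r\tau_1^{3-r}$, which is summable. For the quadratic term, write $W=v\mathbf e$ modulo $\cX_2$. By (\ref{symb}) and $v_\zeta\in\cX_2$,
\[
\tN_2(W,W)=v^2\,\tN_2(0)(\mathbf e,\mathbf e)\quad\text{modulo }\cX_3.
\]
Here $v^2\in\cX_2$ and $(v^2)_\zeta\in\cX_3$, and the $u$-component vanishes by (\ref{null}). This term therefore lies in $\cZ$.

For $\tN-\cN^0$, split each symbol into its value at zero and a remainder. The remainders contribute $O(\epsilon)$ in $\cX_3$, by (\ref{symb}) and $W_\zeta\in\cX_2$. The values at zero are $O(C^r\epsilon)$. They are estimated as above, since $\cN^0$ also satisfies (\ref{null}). Cauchy's inequalities on a larger ball bound the derivatives. The product estimate gives (\ref{lip}).
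\end{proof}

\subsection{Construction of the exact solution}
We now prove Theorem \ref{main}(a). Put $U=\psi-1$.

\emph{Step 1: the residual.} After shrinking, we have $U_\tau\in\cX_2$ and $\partial_\zeta^lU\in\cX_{l+1}$ for $l\le3$. The imaginary part of $U_\tau=\cL^0U+\cN^0(U)$ shows that $\re U\in\cX_2$. Hence $|\psi|^2-1\in\cX_2$, and one more shrinking gives $\re U_\zeta\in\cX_3$. We now fix $\eta$, $c$ and $K_*$. For $W=U+w$, Eq.~(\ref{W}) becomes
\begin{equation}
\mathcal Dw=\Phi_0+\tN(U+w)-\tN(U)-\tN'(U)w,
\label{fix}
\end{equation}
where $\mathcal D=\partial_\tau-\tL-\tN'(U)$ and $\Phi_0=\Delta U+(\tN-\cN^0)(U)$. By (\ref{Da}) and Lemma \ref{nonlinear}, $\|\Phi_0\|_\cZ\le C\epsilon$.

\emph{Step 2: a right inverse of $\mathcal D$.} The operator $\tN'(U):\cY\to\cZ$ is bounded but need not be small, because the phase of $\psi$ decays slowly. We compensate by multiplying by $\psi$. Define
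\[
H\Phi=\psi\,G\Pi(\Phi-U\Phi)\ \text{ if }\Pi\Phi=\Phi,\qquad H\Phi=G\Phi\ \text{ if }\Pi\Phi=0.
\]
This is a bounded map $\cZ\to\cY$.

Suppose first that $\Pi\Phi=\Phi$ and $\|\Phi\|_\cZ\le1$. Put $\Phi_1=\Pi(\Phi-U\Phi)$ and $y=G\Phi_1$. Using the NLS equation for $\psi$, we find
\[
\big(\partial_\tau-\cL^0-{\cN^0}'(U)\big)(\psi y)=\psi(\partial_\tau-\cL^0)y-2iP\psi_\zeta y_\zeta-2iQ(|\psi|^2-1)\psi\re y.
\]
Since $(\partial_\tau-\cL^0)y=\Phi_1+\Delta y$, it follows that
\begin{align}
\mathcal DH\Phi-\Phi={}&(U\Phi)^\perp\nonumber\\
&-U\,\Pi(U\Phi)-2iP\psi_\zeta y_\zeta-2iQ(|\psi|^2-1)\psi\re y\nonumber\\
&+U\Delta y-\Delta(Uy)-(\tN-\cN^0)'(U)(\psi y).
\end{align}
The first line is $O(\delta)$ in $\cZ$, because $U\Phi\in\cX_3$. The second line is bounded in $\cX_4$, so it is also $O(\delta)$ in $\cZ$. The three terms of the last line are $O(\epsilon)$ in $\cZ$, by (\ref{Db}), (\ref{Da}) and Lemma \ref{nonlinear} respectively. To apply (\ref{Da}), note that $Uy\in\cX_2$ and that its first three $\zeta$-derivatives lie in $\cX_3$, since $y$ contains only $|K|\le K_*$.

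Suppose next that $\Pi\Phi=0$. Then $G\Phi\in\cX_2$, and $\mathcal DH\Phi-\Phi=-\tN'(U)G\Phi$ is bounded in $\cX_3$.

Thus $\mathcal DH=I+\mathcal E$ on $\cZ$, with
\[
\|\mathcal E\|\le C,\qquad \|\mathcal E\Pi\|+\|(I-\Pi)\mathcal E\|\le C\delta.
\]
Consequently $\mathcal E^2=\mathcal E\Pi\mathcal E+\mathcal E(I-\Pi)\mathcal E$ has norm $O(\delta)$. For small $\delta$, the operator $H(I-\mathcal E)(I-\mathcal E^2)^{-1}$ is a bounded right inverse of $\mathcal D$. We now fix $\tau_1$.

\emph{Step 3: the remote past.} Apply this right inverse to the right-hand side of (\ref{fix}). By Lemma \ref{nonlinear}, we obtain a contraction on a ball of radius $C\epsilon$ in $\cY$. Its fixed point respects reality and gives a solution $A=A^c+S(U+w)$ of (\ref{env}) with
\begin{equation}
\|A-A^c-Ue^{i\theta}\|_0\le C\epsilon/|\tau|,\qquad \tau\le-\tau_1.
\label{past}
\end{equation}

\emph{Step 4: passage through the peak.} The group $e^{-i\Lambda\tau}$ is strongly continuous and isometric in $\|\cdot\|_0$. The map $F$ is Lipschitz on any fixed ball, uniformly for small $\epsilon$. By (\ref{taylor}) and Lemma 1, $\psi e^{i\theta}$ solves (\ref{env}) up to a residual $O(\epsilon)$. Starting from (\ref{past}), Gronwall's inequality gives $\|A-\psi e^{i\theta}\|_0\le C\epsilon e^{C(\tau+\tau_1)}$ for as long as this bound is at most one.

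Finally, $V=b+\bar b+O(b^2)$ implies
\[
V-V^c=\epsilon\,[(A-A^c)+c.c.]+O(\epsilon^2\|A-A^c\|_0),
\]
and (\ref{est}) follows. All the operations above preserve the closed subspace of functions with a given period. They also preserve the closed subspace of functions with integrable Fourier transform, to which the Riemann--Lebesgue lemma applies. This proves part (a). \hfill$\square$

\subsection{Absence of emerging waves without baseband MI}
We turn to Theorem \ref{main}(b). After shrinking, $W=S^{-1}(A-A^c)$ is bounded in $\cX_1$, and $W_\tau$ and $W_\zeta$ are bounded in $\cX_2$. We may enlarge $\tau_1$ freely, because $W$ is holomorphic. Since $\tN(W)\in\cX_2$, Lemma \ref{linear} gives $W^\perp=G\tN(W)^\perp\in\cX_2$. For $PQ<0$ we have $|d_3|\ge|Q|$, so the $v$-component of (\ref{W}) gives $u\in\cX_2$. Hence $\rho=\|W\|_\cY\le C$. We shall show that $\rho\le C\delta\rho$.

Put $x=\Pi W$. The function $\cN^0(x)^\perp$ contains only $|K|>K_*$, so
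\[
|\cN^0(x)^\perp|_3\le|\partial_\zeta\cN^0(x)|_3\le C\rho.
\]
Lemma \ref{nonlinear} gives $|\tN(W)-\tN(x)|_3\le C|W^\perp|_2$ and $\|\tN(x)-\cN^0(x)\|_\cZ\le C\epsilon\rho$. These bounds yield first $|W^\perp|_2\le C\delta\rho$, and then
\[
x_\tau=\cL^0x+\cN^0(x)+\Delta x+\Phi,\qquad \|\Phi\|_\cZ\le C\delta\rho,
\]
where $\Phi=\Pi\tN(W)-\cN^0(x)$.

Introduce the Madelung variable $z=\ln(1+x)$. It satisfies $|x-z|_2\le C|x|_1^2$ and $|(x-z)_\zeta|_3\le C\rho$. In particular, $\re z$ and $z_\zeta$ are $O(\rho)$ in $\cX_2$. Direct substitution gives
\begin{align*}
(\partial_\tau-\tL)\Pi z={}&\Pi\big[iPz_\zeta^2+iQ(e^{2\re z}-1-2\re z)\big]\\
&+\Pi\big[\Phi+(e^{-z}-1)(\Delta x+\Phi)\big]+\Delta\Pi(x-z).
\end{align*}
The first line is $O(\rho)$ in $\cX_4$. The second is $O(\delta\rho)$ in $\cZ$, by (\ref{Delta}). The injectivity in Lemma \ref{linear} therefore gives $\|\Pi z\|_\cY\le C\delta\rho$.

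Now use $x=\Pi z+\Pi(x-z)$ twice. With (\ref{gain}) it gives $|x|_1\le C\delta\rho$. It then gives $\|x\|_\cY\le C\delta\rho+C|x|_1^2\le C\delta\rho$. Thus $\rho\le C\delta\rho$, and $W=0$ once $\delta$ is small. \hfill$\square$

\section{Breathers in the electrical transmission line}
\subsection{Breather solution of the NLS equation}
For $0<\phi<\pi/2$, Eq.~(\ref{std}) has the Akhmediev solution \cite{AK}
\begin{equation}
\Psi_b=\frac{\cosh(q_1T-2i\phi)-\cos\phi\cos(q_2X)}{\cosh(q_1T)-\cos\phi\cos(q_2X)},
\end{equation}
with $q_1=2\sin2\phi$, $q_2=2\sin\phi$ and $|\Psi_b(0,0)|=1+2\cos\phi$. We multiply it by the constant phase that makes it tend to one as $\tau\to-\infty$.

For large negative $\re\tau$, the difference $\psi_b-1$ is then a convergent power series, without constant term, in $e^{q_1|Q|\tau/2}e^{\pm iq_2X}$. For small $c$, these two functions are exponentially small in $\|\cdot\|_{c\sigma}$, so $\psi_b-1\in\cX_1$. For real $\tau$, the breather is periodic with uniformly bounded derivatives. Hence it is emerging.

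\subsection{Breather solution of the circuit equation}
\begin{corollary}
Let $PQ>0$ and $0<\phi<\pi/2$. For every small $\epsilon$, Eq.~(\ref{circuit}) has an exact solution that converges uniformly to the carrier as $t\to-\infty$ and satisfies (\ref{est}) with $\psi=\psi_b$. Its voltage reaches $1+2\cos\phi+O(\epsilon)$ times the carrier amplitude.
\end{corollary}
The peak occurs in the cell $n=0$, within one carrier period of $t=0$. If $k$ and $\epsilon q_2\sqrt{Q/(2P)}$ are multiples of $2\pi/n_0$, the solution also lives on a closed ring of $n_0$ cells.

\section{Super RWs of every order in the electrical transmission line}
\subsection{RW solutions of the NLS equation}
We use the following result of Ohta and Yang \cite[Theorems 1, 2 and Sec.~3]{OY}. Let $a(x)$ be a complex power series with $a(0)=1$, and put
\[
g_l(x,y)=a(x)\bar a(y)\,\frac{2e^{l(x-y)}}{e^x+e^y}\exp\big[(e^x+e^y-2)X+i(e^{2x}-e^{2y})T\big].
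\]
Let $D_l$ be the determinant of the coefficients of $x^{2j-1}y^{2j'-1}$ in $g_l$, for $1\le j,j'\le N$. Then $\Psi_N=D_1/D_0$ solves (\ref{std}), and $D_0>0$ for real $X,T$. The polynomials $D_0$ and $D_1$ have the same part of top degree, a positive multiple of $(X^2+4T^2)^{N(N+1)/2}$.

All these solutions are emerging. To see this, let $h=|\re T|$ be large, and suppose that $|\im T|\le h$ and $|\im X|\le h$. Then $|X\pm2iT|\ge(|\re X|+h)/4$. The top-degree part dominates $D_0$ and cancels in $D_1-D_0$, so
\[
|\partial_X^l(\Psi_N-1)|\le C_l(|\re X|+h)^{-1-l}.
\]
The same holds for the continuation of $\bar\Psi_N$. We apply the inequality $\|\hat f\|_{L^1}^2\le C\|f\|_{L^2}\|f'\|_{L^2}$ on the lines $\im X=\pm h$ and obtain
\[
\int e^{h|K|}\,\big|\widehat{\Psi_N-1}\big|\,dK\le C/h.
\]
Thus $\psi_N-1\in\cX_1$ for either sign of $Q$. For real $T$, the function $\Psi_N-1$ is bounded and continuous in $H^4(\mathbb R)$, which gives the remaining conditions.

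The height $2N+1$ of the fundamental RW is known \cite{Wang}. We check that it is attained in the above family. Take $a(x)=e^{x/2}$, $X=T=0$ and $z=x-y$. Only the parts of $g_0$ and $g_1$ that are even in $z$ contribute, and they are
\[
\sech\frac z2=\int_{\mathbb R}\cos(z\xi)\sech(\pi\xi)\,d\xi\qquad\text{and}\qquad 2\cos\frac{iz}2-\sech\frac z2.
\]
The part of $\cos(z\xi)$ that is odd in both $x$ and $y$ is $\sin(x\xi)\sin(y\xi)$. Hence $D_0$ is a Gram determinant of odd polynomials for the weight $\sech\pi\xi$. The matrix of $D_1$ is minus this Gram matrix plus a term of rank one.

The orthonormal polynomials for this weight are the Meixner--Pollaczek polynomials, with $p_0=1$ and $2\xi p_l=(l+1)p_{l+1}+lp_{l-1}$ \cite{KLS}. The recurrence gives $p_l(i/2)=i^l$. Therefore
\begin{equation}
\Psi_N(0,0)=(-1)^N\Big(1-2\sum_{j=1}^Np_{2j-1}(i/2)^2\Big)=(-1)^N(2N+1).
\end{equation}

\subsection{Super RW solutions of the circuit equation}
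\begin{corollary}
Let $PQ>0$ and $N\ge1$, and let $\Psi_N$ be any of the above RWs. For every small $\epsilon$, Eq.~(\ref{circuit}) has an exact solution that satisfies (\ref{est}) with $\psi=\psi_N$ and tends to the carrier as $|n|\to\infty$. It obeys
\begin{equation}
\sup_n|V_n(t)-V^c_n(t)|\le\frac{C\epsilon}{1+\epsilon^2|t|},\qquad t\le0.
\label{decay}
\end{equation}
For the fundamental RW,
\begin{equation}
\frac{|V_0(0)|}{\sup_{n,t}|V^c_n(t)|}=2N+1+O(\epsilon).
\end{equation}
\end{corollary}

The bound (\ref{decay}) also holds for $\dot V_n-\dot V_n^c$, since $\dot V$ is a convergent series in $b$. At a \emph{fixed} carrier amplitude, we can therefore start as early as we wish and obtain the same peak from an arbitrarily small localized disturbance. The case $N=2$ is the super RW of Ref.~\cite{SSM}.

The algebraic rate is attained. For the Peregrine wave, $\sup_X|\Psi_1-1|$ is of exact order $1/|T|$, while the error in (\ref{past}) is smaller by a factor $O(\epsilon)$. This solution thus lies on no unstable manifold of exponentially converging orbits.

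\section{Role of the network parameters}
Theorems \ref{MI} and \ref{main} reduce the existence of emerging waves to the sign of $PQ$. Differentiating the dispersion relation twice gives, with $s=s(k)$,
\begin{subequations}
\begin{align}
P&=\frac{\omega_0(\chi-\gamma)\,B(s)}{8(1+\chi s)^{3/2}(1+\gamma s)^{5/2}},\\
B(s)&=4-2(1+4\gamma)s-(\chi-\gamma+12\chi\gamma)s^2+2\chi\gamma s^3.
\end{align}
\end{subequations}
On $0\le s\le4$ we have $B'=-2-2\chi s-2\gamma(4-s)(1+3\chi s)<0$. Also $B(0)=4$ and $B(4)=-4(1+4\chi)(1+4\gamma)$. If $L_1C_S\ne L_2C_0$, the coefficient $P$ therefore changes sign exactly once in $(0,\pi)$, at a wavenumber $k_c$ that depends only on $L_2/L_1$ and $C_S/C_0$. Below $k_c$ it has the sign of $L_2C_0-L_1C_S$. The diode enters only through $Q$, which has the sign of $3\beta\Gamma-2\alpha^2$.

Consider the circuit of Ref.~\cite{SSM}, with $L_1=220$ mH, $L_2=470$ mH, $C_0=370\,\mu$F, $C_S=56\,\mu$F, $\alpha=0.21$ V$^{-1}$ and $\beta=0.0197$ V$^{-2}$. Here $\chi=47/22$ and $\gamma=28/185$, so (\ref{H}) holds. Since $\omega(k)^2\le\omega(\pi)^2<6\omega_0^2$,
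\[
\Gamma<1+\gamma s(2k)-\frac{1+\chi s(2k)}{24}<1.21<\frac{2\alpha^2}{3\beta}\approx1.49.
\]
Thus $Q<0$ for every $k$. Moreover, $B(0.60)>0>B(0.62)$, so $0.79<k_c<0.81$. The passband splits into two regions, in agreement with the formal analysis of Refs.~\cite{MBR,KYM}.

For $k_c<k\le\pi$, the carrier has baseband MI and emits breathers and RWs of every order. This range includes the values $k=1.75$, $2$, $2.75$ and $3$ of Ref.~\cite{SSM}. The principal operating point of that work, $k=0.75$, has $PQ<0$. A small carrier there has no baseband MI, and Theorem \ref{main}(b) applies. The opposite prediction comes from the dc term discussed in Section II.

\section{Conclusion}
We have related baseband MI to the emergence of extreme waves in the modified Noguchi line without truncating the circuit equations. Under condition (\ref{H}) and for $PQ\ne0$, three statements about small carriers are equivalent: $PQ>0$; the carrier has baseband MI; and nontrivial waves emerge from the carrier with bounds in $\cX_1$ uniform in $\epsilon$.

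\textbf{For breathers:} (i) Each Akhmediev breather is the envelope of an exact solution that converges to the carrier in the remote past. (ii) Its amplification is $1+2\cos\phi+O(\epsilon)$.

\textbf{For super RWs:} (i) Each rational RW, of any order and with any internal parameters, is the envelope of an exact solution that is localized on the carrier. (ii) The error is $O(\epsilon^2/(1+\epsilon^2|t|))$ for all negative times. (iii) The amplification $2N+1+O(\epsilon)$ is reached from arbitrarily small disturbances.

These results concern a lossless line, and the admissible amplitude depends on the chosen envelope, in particular on $N$. After its peak, the RW is followed until its relative size has fallen to $O(1/\ln(1/\epsilon))$. We do not claim that the same solution converges to the carrier as $t\to+\infty$. The converse concerns slowly modulated waves and does not exclude passband instabilities. Finally, Sections III--VI use only (\ref{triad}) and the normal form (\ref{nf}), so they apply to any other lattice with these two properties.

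\begin{thebibliography}{99}
\bibitem{AK} N. N. Akhmediev and V. I. Korneev, Theor. Math. Phys. \textbf{69}, 1089 (1986).
\bibitem{Per} D. H. Peregrine, J. Austral. Math. Soc. B \textbf{25}, 16 (1983).
\bibitem{AAS} N. Akhmediev, A. Ankiewicz, and J. M. Soto-Crespo, Phys. Rev. E \textbf{80}, 026601 (2009).
\bibitem{OY} Y. Ohta and J. Yang, Proc. R. Soc. A \textbf{468}, 1716 (2012); numbering as in arXiv:1110.5873.
\bibitem{Bar1} F. Baronio, M. Conforti, A. Degasperis, S. Lombardo, M. Onorato, and S. Wabnitz, Phys. Rev. Lett. \textbf{113}, 034101 (2014).
\bibitem{Bar2} F. Baronio, S. Chen, P. Grelu, S. Wabnitz, and M. Conforti, Phys. Rev. A \textbf{91}, 033804 (2015).
\bibitem{Nog} A. Noguchi, Electron. Commun. Jpn. \textbf{57A}, 9 (1974).
\bibitem{Pelap} F. B. Pelap et al., Phys. Rev. E \textbf{91}, 022925 (2015).
\bibitem{KL} E. Kengne and W. M. Liu, Phys. Rev. E \textbf{99}, 062222 (2019).
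\bibitem{SSM} N. Sinthuja, M. Senthilvelan, and K. Murali, \emph{Baseband modulational instability and manifestation of breather and super rogue wave phenomena in modified Noguchi electrical transmission line}, arXiv:2504.18234.
\bibitem{Su} Q. Su, \emph{Justification of Peregrine soliton from full water waves}, arXiv:1901.04083.
\bibitem{ST1} G. Schneider and N. Thorin, \emph{Approximate Peregrine solitons in dispersive nonlinear wave equations}, arXiv:2507.01632.
\bibitem{ST2} G. Schneider and N. Thorin, \emph{About the occurrence of Akhmediev breathers in dispersive systems}, arXiv:2611.24514.
\bibitem{CS} G. Chen and Q. Su, Commun. Math. Phys. \textbf{402}, 1345 (2023).
\bibitem{SZ} J. Shatah and C. Zeng, \emph{Invariant manifolds for capillary waves and a class of quasilinear PDEs}, arXiv:2602.17844.
\bibitem{Stokes} \emph{Strong stable and unstable manifolds of deep-water Stokes waves}, arXiv:2612.32145.
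\bibitem{And} D. Andrade, \emph{The Akhmediev breather for the Dysthe equation and the unstable manifold of the Stokes wave}, arXiv:2611.19707.
\bibitem{Kal} L. A. Kalyakin, Math. USSR Sb. \textbf{60}, 457 (1988).
\bibitem{KSM} P. Kirrmann, G. Schneider, and A. Mielke, Proc. R. Soc. Edinburgh A \textbf{122}, 85 (1992).
\bibitem{GM} J. Giannoulis and A. Mielke, Discrete Contin. Dyn. Syst. B \textbf{6}, 493 (2006).
\bibitem{BMV} M. Berti, A. Maspero, and P. Ventura, Invent. Math. \textbf{230}, 651 (2022).
\bibitem{MBR} P. Marqui\'e, J. M. Bilbault, and M. Remoissenet, Phys. Rev. E \textbf{49}, 828 (1994).
\bibitem{KYM} F. Kenmogne, D. Yem\'el\'e, and P. Marqui\'e, \emph{Comment on ``Dynamics and properties of waves in a modified Noguchi electrical transmission line''}, Phys. Rev. E \textbf{94}, 036201 (2016).
\bibitem{Wang} L. Wang, C. Yang, J. Wang, and J. He, \emph{The height of an $n$th-order fundamental rogue wave for the nonlinear Schr\"odinger equation}, arXiv:1703.09624.
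\bibitem{KLS} R. Koekoek, P. A. Lesky, and R. F. Swarttouw, \emph{Hypergeometric Orthogonal Polynomials and Their $q$-Analogues} (Springer, Berlin, 2010), Sec.~9.7.
\end{thebibliography}
\end{document}
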